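# Splitting and thermal shifts of the spin modes of cigar-shaped spin-orbit-coupled spin-1 condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the collective modes of a trapped, quasi-one-dimensional antiferromagnetic spin-1 condensate with spin-orbit coupling $\gamma$. Earlier numerical work found that the coupling splits each pair of spin modes by $\gamma^2/2$, and that heating raises the spin modes and lowers the density modes. Within Bogoliubov theory we prove that the splitting exceeds $\gamma^2/2$ for every pair and every atom number $N$, and we find the exact range of the excess. We also determine the large-$N$ frequencies, uniformly from weak coupling into the regime of edge-localized modes. At fixed $\gamma$ the splitting grows as $N^{1/6}$. At finite temperature, first-order perturbation theory in the spin hydrodynamics gives the shifts of all low-lying modes in closed form. At this order the density modes do not move, and every mode of the unshifted spin branch rises. The lowest shifted mode falls at weak coupling and rises at strong coupling.

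## I. Introduction

Spin-orbit (SO) coupling has been realized in two-component [1] and spin-1 [2] Bose-Einstein condensates. Collective modes are among the most precise probes of these systems. Without the coupling, an antiferromagnetic spin-1 condensate has one density branch and two degenerate spin branches [3]. In a uniform gas, a quadratic Zeeman field gaps one or both spin branches [4].

Rajat, Roy, and Gautam [5] computed the modes of a cigar-shaped SO-coupled spin-1 gas in Hartree-Fock-Bogoliubov-Popov (HFB-Popov) theory. They found that one spin branch is displaced by $\gamma^2/2$, nearly independently of $N$. They also found that the spin frequencies increase with temperature while the density frequencies decrease. Their Gaussian ansatz covers three modes, none of them in the displaced branch. Later work treated the trapped modes with Raman coupling [6] and the thermal phase diagram [7]. Trapped spinor modes without SO coupling were studied in Refs. [8,9].

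Several results from neighboring problems are relevant here. Mennemann *et al.* [10] obtained oblate spheroidal modes for tunnel-coupled condensates by making the Thomas-Fermi (TF) approximation. Al Khawaja, Pethick, and Smith [11] analyzed waves bound to a condensate surface. Gallo and Pelinovsky [12] justified the Painlevé description of that surface. The spin sector of a one-dimensional polar gas is known to reduce to an O(3) sigma model [13], also with SO coupling [14]. The classical thermal dynamics of the uniform sigma model was studied in Ref. [15].

We obtain three results.

1. We give optimal bounds on the splitting of every spin pair, valid for all $N$ and $\gamma$ [Eq. (8)].
2. We prove that the Bogoliubov frequencies approach spheroidal eigenvalues, uniformly in the coupling [Eq. (14)]. The uniformity gives the $N^{1/6}$ law and identifies when $\gamma^2/2$ is correct.
3. We derive the leading thermal shifts of all three branches [Eqs. (25)–(29)].

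The first two results are proved within Bogoliubov theory. The third is a perturbative calculation in the hydrodynamic theory, whose neglected terms we estimate by power counting.

Section II sets up the model. Sections III and IV treat zero and finite temperature, and Sec. V concludes.

## II. Model

We use axial oscillator units and $k_B=1$. The energy is

$$
E=\int dx\Big[\Psi^\dagger\Big(-\tfrac12\partial_x^2+\tfrac12x^2-i\gamma f_z\partial_x\Big)\Psi+\tfrac{c_0}2|\Psi|^4+\tfrac{c_2}2|\mathbf F|^2\Big],\tag{1}
$$

where $\mathbf F=\Psi^\dagger\mathbf f\Psi$, $\int|\Psi|^2dx=N$, $c_0,c_2>0$, and $\gamma\ge0$. The coupling $\gamma p_xf_x$ is equivalent by a global spin rotation. All limits are taken within this one-dimensional model, so the transverse trap frequency must exceed both the chemical potential and $T$.

The interactions are invariant under local spin rotations. We therefore make the usual passage to a co-rotating frame, $\Psi=e^{-i\gamma xf_z}\psi$. It replaces the SO term by the quadratic Zeeman term $-\epsilon f_z^2$, with

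$$\epsilon=\gamma^2/2 .$$

We use Cartesian spin components, in which $\psi_3$ is the $m_f=0$ amplitude and $\mathbf F=2\,\mathrm{Re}\,\psi\times\mathrm{Im}\,\psi$. Up to the constant $-\epsilon N$,

$$
E=\int dx\Big[\tfrac12|\psi'|^2+\tfrac12x^2|\psi|^2+\tfrac{c_0}2|\psi|^4+\tfrac{c_2}2|\mathbf F|^2+\epsilon|\psi_3|^2\Big].\tag{2}
$$

The first three terms are bounded below by the scalar energy of $|\psi|$, and the last two are nonnegative. Hence $\psi=(\Phi,0,0)$ is a ground state, where $\Phi$ is the positive, even scalar ground state. With $n=\Phi^2$,

$$
L\Phi=0,\qquad L=-\tfrac12\partial_x^2+\tfrac12x^2+c_0n-\mu .\tag{3}
$$

Neither $n$ nor $\mu$ depends on $\gamma$. The operator $L$ has discrete spectrum, and $\langle\Phi f,L\Phi f\rangle=\frac12\int nf'^2dx\ge0$.

### Fluctuations

Write $\psi_i=\Phi\delta_{i1}+a_i+ib_i$ with real $a_i,b_i$. The quadratic part of $E-\mu N$ is

$$
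\sum_i\big(\langle a_i,La_i\rangle+\langle b_i,Lb_i\rangle\big)+\int dx\,\big[2c_0na_1^2+2c_2n(b_2^2+b_3^2)+\epsilon(a_3^2+b_3^2)\big].
$$

Each component thus obeys a Bogoliubov-de Gennes problem

$$
Aa=\omega b,\qquad Bb=\omega a,\qquad A=L+\epsilon,\quad B=A+2cn,\tag{4}
$$

with $a$ and $b$ interchanged for $i=1$. Denote its frequencies by $\omega_0(\epsilon,c)\le\omega_1(\epsilon,c)\le\dots$. The density, unshifted spin, and shifted spin branches are

$$
\omega_j^{\rm d}=\omega_j(0,c_0),\qquad\omega_j^{\rm s}=\omega_j(0,c_2),\qquad\omega_j^{\rm sh}=\omega_j(\epsilon,c_2).\tag{5}
$$

Here $j=1$ labels the dipole modes and $j=2$ the breathing modes. The splitting is $\Delta_j=\omega_j^{\rm sh}-\omega_j^{\rm s}$.

Since $B>0$, Eq. (4) reads $Aa=\omega^2B^{-1}a$, and

$$
\omega_j^2=\min_{\dim\mathcal V=j+1}\ \max_{0\ne a\in\mathcal V}\frac{\langle a,Aa\rangle}{\langle a,B^{-1}a\rangle}.\tag{6}
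$$

In particular, $\omega_j$ is continuous in $\epsilon$ down to $\epsilon=0$.

## III. Collective excitations at zero temperature

### A. Limits without spin exchange or without SO coupling

For $c_2=0$ the spin channels have $A=B$. Their frequencies are then the eigenvalues of $L$ and $L+\epsilon$, so $\Delta_j=\gamma^2/2$ exactly. This includes the noninteracting gas.

For $\gamma=0$ the spin branches coincide, and each of the three branches has a zero mode at $j=0$. By Eq. (5), only the shifted branch responds to $\gamma$.

### B. Interacting condensate with SO coupling

Let $h_0<h_1<\dots$ be the eigenvalues of $L+c_2n$. Normalize a mode by $\langle a,b\rangle=1$, and let $u=(a+b)/2$ and $v=(a-b)/2$ be its Bogoliubov amplitudes. We show that for all $N,c_0,c_2,\gamma>0$, every shifted mode is nondegenerate and

$$
\frac{\partial\omega_j^{\rm sh}}{\partial\epsilon}=1+2\int v_j^2\,dx>1 .\tag{7}
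$$

Moreover,

$$
\boxed{\ \frac{\gamma^2}2<\Delta_j<\frac{\gamma^2}2+h_j-\omega_j^{\rm s}\ }\tag{8}
$$

The excess $\Delta_j-\gamma^2/2$ increases strictly with $\gamma$ and takes every value between $0$ and $h_j-\omega_j^{\rm s}$. Both constants are therefore optimal.

*Nondegeneracy:* We use a positivity argument of the kind introduced by Leighton and Nehari for fourth-order equations [16]. Setting $a=\Phi f$ and $b=-\Phi k$ in Eq. (4) gives

$$
(nf')'=2n(\epsilon f+\omega k),\qquad(nk')'=2n\big[(\epsilon+2cn)k+\omega f\big].\tag{9}
$$

Suppose $f,f',k,k'$ are nonnegative at $x=0$ and not all zero. All coefficients in Eq. (9) are positive, so $f,nf',k,nk'$ are positive and increasing for $x>0$. Then $\int_1^\infty nf'^2\ge{\rm const}\int_1^\infty n^{-1}=\infty$, which is impossible for a mode. The same holds with all signs reversed.

It follows that an even mode has $a(0)b(0)>0$, and an odd mode has $a'(0)b'(0)>0$. Two independent modes of equal parity and frequency would have a linear combination violating this condition.

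For an even mode and an odd mode of equal frequency, Eq. (4) makes

$$a_ea_o'-a_e'a_o+b_eb_o'-b_e'b_o$$

constant. It is integrable, so it vanishes. At $x=0$, however, it is a sum of two nonzero terms of the same sign. Hence there is no degeneracy.

*Slope:* The numbers $\omega_j^{-2}$ are simple eigenvalues of the compact operator $A^{-1}B^{-1}$, which is analytic in $\epsilon>0$. We may therefore differentiate the two equations (4). Pairing them with $a$ and $b$ and adding gives

$$2\,\partial_\epsilon\omega=\|a\|^2+\|b\|^2=2+4\|v\|^2 .$$

If $v=0$, then $a=b$ and $(B-A)a=2c_2na=0$, which is impossible. This proves Eq. (7). Integrating from $\epsilon=0$ gives the lower bound in Eq. (8) and the monotonicity of the excess.

*Strong coupling:* Put $U=c_2n$ and $H=L+U$. Equation (4) becomes

$$(H+\epsilon-\omega)u=Uv,\qquad(H+\epsilon+\omega)v=Uu .$$

Thus $\omega>0$ is a frequency exactly when $\omega-\epsilon=e_l(\omega)$ for some $l$, where $e_l(\omega)$ is the $l$th eigenvalue of $H-U(H+\epsilon+\omega)^{-1}U$.

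We have $|e_l-h_l|\le\|U\|^2/\epsilon$, and $e_l$ has Lipschitz constant at most $\|U\|^2/\epsilon^2$. For $\epsilon>\|U\|$, each $l$ therefore gives exactly one positive root, and the roots are ordered by $l$. Hence $\omega_j^{\rm sh}-\epsilon\to h_j$ as $\epsilon\to\infty$. Strict monotonicity completes the proof of Eq. (8).

The real-time frequencies reported in Ref. [5] agree with the lower bound. At $\gamma^2/2=0.125$ they give $\Delta_1=0.395-0.25=0.145$ and $\Delta_2=0.685-0.55=0.135$.

*Lowest pair:* Let $\kappa>0$ be the lowest eigenvalue of $L+2c_2n$. Then

$$
\epsilon(\epsilon+\kappa)\le\Delta_0^2\le\epsilon\Big(\epsilon+\frac{2c_2}N\int n^2dx\Big).\tag{10}
$$

The lower bound follows from Eq. (6) with $A\ge\epsilon$ and $B\ge\epsilon+\kappa$. The upper bound, which is the familiar single-mode value, follows from $a=\Phi$ and $\langle\Phi,B^{-1}\Phi\rangle\langle\Phi,B\Phi\rangle\ge N^2$. The gap thus opens linearly in $\gamma$, as it does in the uniform gas [4].

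### C. Large condensates

Define

$$
R=\sqrt{2\mu},\quad s=\frac xR,\quad p=1-s^2,\quad r=\frac{c_2}{c_0},\quad g=\gamma R,\quad\delta=R^{-4/3}.\tag{11}
$$

At large $N$ one has $R\simeq(3c_0N/2)^{1/3}$, and $\delta$ is the relative thickness of the edge.

Let $\mathcal D=-\partial_s\,p\,\partial_s$. The bounded, normalized solutions of

$$
(\mathcal D+g^2p)S_j=\Lambda_j(g)S_j,\qquad-1\le s\le1,\tag{12}
$$

are the oblate spheroidal functions of order zero. The eigenvalues increase continuously and strictly with $g$, and [17]

$$
\Lambda_j=\begin{cases}j(j+1)+p_jg^2+O(g^4),&g\to0,\\[2pt]2(2\lfloor j/2\rfloor+1)g+O(1),&g\to\infty,\end{cases}\qquad p_j=\frac{2(j^2+j-1)}{(2j-1)(2j+3)}.\tag{13}
$$

In Sec. III D we prove that, for fixed $j$ and $r>0$,

$$
\boxed{\ (\omega_j^{\rm sh})^2=\frac r2\,\Lambda_j(\gamma R)\,[1+o(1)]\quad\text{as }(1+g)\delta\to0,\ }\tag{14}
$$

uniformly in $g\ge0$. At $g=0$ this contains the known hydrodynamic values $(\omega_j^{\rm s})^2=rj(j+1)/2$ and, taking $r=1$, $(\omega_j^{\rm d})^2=j(j+1)/2$ [3,18]. Equation (12) is also the one found formally in Ref. [10].

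The uniformity matters because fixed $\gamma>0$ and $N\to\infty$ means $g\to\infty$. The modes then concentrate near the edges, where the TF approximation is least reliable. Equation (14) still applies, since $g\delta=\gamma R^{-1/3}\to0$. It gives

$$
\Delta_j\simeq\omega_j^{\rm sh}\simeq\sqrt{(2\lfloor j/2\rfloor+1)\,\frac{c_2}{c_0}\,\gamma}\ \Big(\frac{3c_0N}2\Big)^{1/6}.\tag{15}
$$

The splitting therefore grows without bound, and the shifted modes merge into even-odd doublets. The lowest doublet has the surface-wave dispersion of Ref. [11], with $\gamma$ in place of the wave number and $\omega^2$ multiplied by $r$.

### D. Variational analysis

We now prove Eq. (14). Both sides vanish for $j=g=0$, so we exclude that case. Put $G=1+g$ and $\sigma=G\delta$. Constants $C$ depend only on $j$ and $r$, and $o(1)$ refers to $\sigma\to0$. Equation (13) implies

$$g^2/(CG)\le\Lambda_j\le CG .$$

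Write $c_0n=\mu\rho(s)$ and $\eta=\sqrt\rho$. Substituting $a=\eta\theta$ in Eq. (6) gives the exact formula

$$
(\omega_j^{\rm sh})^2=\frac r2\min_{\dim\mathcal V=j+1}\max_{\theta\in\mathcal V}\frac{Q(\theta)}{K(\theta)},\tag{16}
$$

where, with integrals over the whole $s$ axis,

$$
Q(\theta)=\int\rho\,(\theta'^2+g^2\theta^2),\qquad\|w\|_*^2=\int\rho^2w^2+\frac{\delta^3}{2r}Q(w),
$$

$$
K(\theta)=\sup_w\frac{(\int\rho\theta w)^2}{\|w\|_*^2}=\sup_w\Big[2\int\rho\theta w-\|w\|_*^2\Big].
$$

The quadratic form of Eq. (12) is $Q_0(\theta)=\int_{-1}^1p\,(\theta'^2+g^2\theta^2)$.

*Density profile:* The function $\eta$ solves $\delta^3\eta''=(s^2-1+\eta^2)\eta$. Theorem 1 of Ref. [12], in one dimension and at lowest order, states that

$$\eta=\delta^{1/2}\nu_0(p/\delta)+O(\delta^{3/2})$$

uniformly in $s$. Here $\nu_0$ is the Hastings-McLeod solution of $4\nu''+y\nu-\nu^3=0$. It is positive and increasing, and $\nu_0(y)\sim\sqrt y$ as $y\to\infty$.

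Choose $t=(\delta/G)^{1/2}$, so that $\delta/t=Gt=\sqrt\sigma$, and let $I=[-1+t,1-t]$. Then

$$
\frac{p+\delta}C\le\rho\le C(p+\delta)\ \text{ on }[-1,1],\qquad\rho=[1+o(1)]\,p\ \text{ on }I.\tag{17}
$$

*Outside the TF radius:* For $a=\eta\theta$, integration by parts gives

$$
\int_1^\infty\big[a'^2+\delta^{-3}(s^2-1+\rho)a^2\big]=\int_1^\infty\rho\theta'^2-\eta(1)\eta'(1)\theta(1)^2 .
$$

On $[1-\delta,1]$ we have $\eta\le C\delta^{1/2}$ and $|\eta''|\le C\delta^{-3/2}$. Hence $|\eta'(1)|\le C\delta^{-1/2}$ and $|\eta(1)\eta'(1)|\le C$.

The lowest Neumann eigenvalue of $-\partial_z^2+z$ on $z>0$ is positive. By scaling, the left side is therefore at least $C^{-1}\delta^{-2}\int_1^\infty a^2$. Treating both ends in this way,

$$
\int_{|s|>1}\rho\theta^2\le C\delta^2\Big[\theta(1)^2+\theta(-1)^2+\int\rho\theta'^2\Big].\tag{18}
$$

*Just inside the TF radius:* Let $y=1-|s|$, $\|\theta\|_I^2=\int_I\theta^2$, and $M=\|\theta\|_I^2+Q(\theta)/G$. On each side there is a point with $1/(2G)\le y\le1/G$ at which $\theta^2\le2G\|\theta\|_I^2$. Integrate $\theta'$ from this point, and use the Cauchy-Schwarz inequality with Eq. (17). This gives

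$$
\theta(s)^2\le CGM\ln\frac1{G(y+\delta)},\qquad0\le y\le2t.\tag{19}
$$

Since $Gt$ and $G\delta$ tend to zero,

$$
\int_{0\le y\le2t}\theta^2=o(1)M,\qquad t\,\theta(\pm(1-t))^2=o(1)M,\qquad\delta\,\theta(\pm1)^2=o(1)M.\tag{20}
$$

The first two estimates also hold with $Q_0$ in place of $Q$, using $y$ in place of $y+\delta$ in Eq. (19).

Below, $\tilde\theta$ is the function that equals $\theta$ on $I$ and is continued by constants outside $I$.

*Lower bound:* Averaging over $[1-\delta,1]$ and using Eq. (17) gives

$$w(1)^2\le C\Big[\delta^{-3}\int\rho^2w^2+Q(w)\Big]\le C\delta^{-3}\|w\|_*^2,$$

and likewise at $s=-1$. Equations (18) and (20) then yield

$$
\int_{|s|>1}\rho w^2\le C\delta^{-1}\|w\|_*^2,\qquad\int_{|s|>1}\rho\theta^2=o(1)\,\delta M .
$$

The exterior thus contributes at most $o(1)M^{1/2}\|w\|_*$ to $\int\rho\theta w$. The interior contributes at most $(\int_{-1}^1\theta^2)^{1/2}\|w\|_*$. With Eq. (20) we obtain

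$$K(\theta)\le[1+o(1)]\|\theta\|_I^2+o(1)\,Q(\theta)/G .$$

Equations (17) and (20), together with $g^2t\le g^2/G\le C\Lambda_j$, also give

$$Q_0(\tilde\theta)\le[1+o(1)]Q(\theta)+o(1)\Lambda_j\|\theta\|_I^2 .$$

Every $(j+1)$-dimensional space contains a $\theta\ne0$ for which $\tilde\theta$ is orthogonal to $S_0,\dots,S_{j-1}$ on $[-1,1]$. For this function $Q_0(\tilde\theta)\ge\Lambda_j\|\theta\|_I^2$, so $\Lambda_j\|\theta\|_I^2\le[1+o(1)]Q(\theta)$. Since $\Lambda_j\le CG$, it follows that

$$\Lambda_jK(\theta)\le[1+o(1)]Q(\theta).$$

This is the lower bound in Eq. (14).

*Upper bound:* Let $\theta$ be a normalized combination of $S_0,\dots,S_j$, so that $Q_0(\theta)\le\Lambda_j\le CG$. Equation (17), and Eq. (18) applied to a constant, give $\int_{|s|>1-t}\rho\le Ct^2$. The $Q_0$ version of Eq. (20) then gives

$$Q(\tilde\theta)\le[1+o(1)]\Lambda_j+o(1)g^2t=[1+o(1)]\Lambda_j .$$

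To bound $K$ from below, take $w=\chi\theta/p$. Here $\chi$ vanishes outside $I$, equals one for $y\ge2t$, and is linear in between. Since $|(\chi/p)'|\le C/p^2$ and $p\ge t$ on $I$,

$$Q(w)\le C\big[t^{-2}Q_0(\theta)+t^{-3}\big]\le Ct^{-3}.$$

Therefore

$$
K(\tilde\theta)\ge\int_I\theta^2\Big[\frac{2\chi\rho}p-\Big(\frac{\chi\rho}p\Big)^2\Big]-C\frac{\delta^3}{t^3}\ge1-o(1),
$$

by Eqs. (17) and (20). The functions $\tilde\theta$ thus span a $(j+1)$-dimensional space on which $Q/K\le[1+o(1)]\Lambda_j$. This completes the proof of Eq. (14).

### E. Range of the $\gamma^2/2$ law

Fix $j$ and $r$, and let $R\to\infty$ with $\gamma R\ge1$. Then

$$
\frac{\Delta_j}{\gamma^2/2}\to1\quad\text{if and only if}\quad\gamma R^{-1/3}\to\infty .
$$

In terms of the atom number, the condition is $\gamma\gg(c_0N)^{1/9}$.

For sufficiency, use trial functions for $L+c_2n$ supported in $1-\delta<s<1$. Their kinetic and potential energies are $O(R^{2/3})$, so $h_j\le CR^{2/3}$. Equation (8) gives the claim.

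For necessity, Eqs. (13) and (14) provide a constant $\sigma_0>0$ such that $\Delta_j\ge\sqrt{\gamma R}/C$ for $R^{-1}\le\gamma\le\sigma_0R^{1/3}$. After decreasing $\sigma_0$, we have $\Delta_j\ge2\epsilon$ in this range. For larger $\gamma$, monotonicity of the excess gives $\Delta_j-\epsilon\ge\sigma_0^2R^{2/3}/2$. The ratio therefore stays away from one whenever $\gamma R^{-1/3}$ is bounded.

## IV. Collective excitations at finite temperature

In a long one-dimensional cloud, the dominant thermal fluctuations are those of the phase and of the nematic director. Their strength is measured by

$$
\tau=\frac{TR}{n_0}\simeq\frac{8\mu T}{3N},\qquad n_0=\frac\mu{c_0}.
$$

Up to a numerical factor, $\tau$ is $T$ divided by the phase-coherence temperature [18]. We take large $R$ at fixed $r$, $g$, and $\tau$, and then expand for $\tau\ll\min(1,g^2)$. In this limit $T=\tau R/(2c_0)$ far exceeds the mode frequencies, so the fields are classical. We fix the conserved magnetization at zero.

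*Hydrodynamic energy:* Write

$$\psi=\sqrt{n+\tilde n}\;e^{i\xi}(\mathbf d\cos\zeta+i\mathbf e\sin\zeta),$$

with real orthonormal vectors $\mathbf d$ and $\mathbf e$. The term $i\psi^*\!\cdot\dot\psi$ of the Lagrangian shows that $\boldsymbol\Pi=(n+\tilde n)\sin2\zeta\,\mathbf e$ is conjugate to $\mathbf d$. Also $|\boldsymbol\Pi|=|\mathbf F|$.

For fields that vary on the scale $R$ and have energy of order $n_0/R$, both $\tilde n/n_0$ and $\zeta$ are $O(R^{-2})$. Up to terms of this relative size, the excitation energy from Eq. (2) is

$$
\int dx\Big[\frac{c_0}2\tilde n^2+\frac n2\xi'^2\Big]+\int dx\Big[\frac{c_2}2\boldsymbol\Pi^2+\frac n2\mathbf d'^2+\epsilon nd_3^2\Big],\qquad n=n_0p.\tag{21}
$$

This is the trapped form of the theory in Refs. [13,14].

Equation (21) fails at the healing length and in the edge layers. Fluctuations on a length $\lambda$ have variance of order $\tau\lambda/R$, so those at the healing length contribute at order $\tau R^{-2}$. The edge layers occupy a fraction of order $(1+g)\delta$ of each mode. By this power counting, both corrections vanish relative to $\tau$ at large $R$.

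*Density modes:* The density part of Eq. (21) is quadratic and decoupled. The density modes therefore have no shift of order $\tau$.

For the dipole mode the absence of a shift is exact. In the co-rotating frame, the many-body Hamiltonian and the dipole operator $\hat X=\int x\hat n\,dx$ obey $[\hat H,[\hat H,\hat X]]=\hat X$. This is Kohn's theorem [19]. A thermal softening of this mode in HFB-Popov theory is a known consequence of holding the thermal cloud static [20].

*Spin modes:* Put $\mathbf d=(\cos\theta\cos\varphi,\cos\theta\sin\varphi,\sin\theta)$. Measure energy in units of $n_0/R$ and frequency in units of $\sqrt{r/2}$. The spin part of Eq. (21) becomes

$$
\mathcal H=\frac12\int_{-1}^1ds\Big[\pi_\theta^2+\frac{m^2}{\cos^2\theta}+p\big(\theta'^2+\cos^2\theta\,\varphi'^2+g^2\sin^2\theta\big)\Big].\tag{22}
$$

Here $\pi_\theta$ and $m$ are conjugate to $\theta$ and $\varphi$, $\int m\,ds=0$, and the Gibbs weight is $e^{-\mathcal H/\tau}$.

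The linear modes of $\varphi$ are the normalized Legendre polynomials $P_j$, $j\ge1$, with squared frequencies $\lambda_j=j(j+1)$. Those of $\theta$ are the $S_j$, with squared frequencies $\Lambda_j$. This reproduces Eq. (14). There is no cubic term, and the quartic term is

$$
\mathcal H_4=\int ds\Big[\frac12\theta^2(m^2-p\varphi'^2)-\frac{g^2}6p\,\theta^4\Big].\tag{23}
$$

Let $z$ be the canonical complex amplitude of a mode with frequency $\Omega$. Thermal fluctuations both shift and broaden its line, and we define the shift by the first moment of the line.

At first order, the slow evolution of $z$ is generated by the resonant part $\mathcal H_4^{\rm res}$ of Eq. (23). Hence

$$
\delta\Omega=\frac{\langle z^*\,\partial\mathcal H_4^{\rm res}/\partial z^*\rangle_0}{\langle|z|^2\rangle_0}=\Big\langle\frac{\partial^2\mathcal H_4}{\partial z\,\partial z^*}\Big\rangle_0 ,\tag{24}
$$

where $\langle\cdot\rangle_0$ is the Gaussian thermal average. The second equality uses Gaussian integration by parts and the fact that nonresonant terms average to zero. It holds whether or not there are accidental resonances.

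An unshifted mode contributes $(z+z^*)P_j/\sqrt{2\Omega}$ to $\varphi$ and $-i\sqrt{\Omega/2}\,(z-z^*)P_j$ to $m$. A shifted mode contributes $(z+z^*)S_j/\sqrt{2\Omega}$ to $\theta$. Equation (24) gives

$$
\delta(\Omega^2)=\begin{cases}\displaystyle\int\langle\theta^2\rangle_0\,(\lambda_jP_j^2-pP_j'^2),&\text{unshifted},\\[8pt]\displaystyle\int S_j^2\,\big[\langle m^2-p\varphi'^2\rangle_0-2g^2p\langle\theta^2\rangle_0\big],&\text{shifted}.\end{cases}
$$

By equipartition $\langle\theta^2\rangle_0=\tau\Gamma$, where

$$\Gamma(s)=\sum_{l\ge0}\frac{S_l(s)^2}{\Lambda_l}$$

is the diagonal of the Green function of $\mathcal D+g^2p$. We also use the Legendre identities

$$\lambda_lP_l^2-pP_l'^2=\tfrac12\mathcal D(P_l^2),\qquad\sum_{l\ge1}\frac{P_l^2}{\lambda_l}=\ln2-\tfrac12-\tfrac12\ln p .$$

Summing mode by mode and integrating by parts,

$$
\int S_j^2\langle m^2-p\varphi'^2\rangle_0=\frac\tau2\sum_{l\ge1}\frac1{\lambda_l}\int P_l^2\,\mathcal D(S_j^2)=\frac\tau2\int s\,(S_j^2)'=\tau\Big[S_j(1)^2-\frac12\Big].
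$$

This term passes two checks. First, it vanishes for $j=g=0$, as spin-rotation symmetry requires. Second, it is reproduced when Eq. (22) is discretized as a chain of rotors. There $m^2$ contributes $\tau$ per site and $p\varphi'^2$ contributes $\tau$ per bond. These cancel except for half a unit at each end, which gives $\tau S_j(1)^2$. The constraint on the magnetization subtracts $\tau/2$.

Restoring units with $r\tau/2=c_2T/R$, we obtain

$$
\boxed{\ (\omega_j^{\rm s})^2=\frac r2\,j(j+1)+\frac{c_2T}R\,\alpha_j(g),\qquad(\omega_j^{\rm sh})^2=\frac r2\,\Lambda_j(g)+\frac{c_2T}R\,\beta_j(g)\ }\tag{25}
$$

for $j\ge1$ and $j\ge0$, respectively, where

$$
\alpha_j=\frac12\int_{-1}^1p\,\Gamma'\,(P_j^2)'\,ds,\qquad\beta_j=S_j(1)^2-\frac12-2g^2\int_{-1}^1p\,\Gamma S_j^2\,ds.\tag{26}
$$

*Sign for the unshifted branch:* We prove that

$$
0<\alpha_j(g)<j+\tfrac12\qquad\text{for all }j\ge1,\ g>0.\tag{27}
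$$

Let $Y$ be the solution of $(pY')'=g^2pY$ that is regular at $s=-1$, with $Y(-1)=1$. Its logarithmic derivative $\ell=Y'/Y$ is positive on $(-1,1)$ and vanishes at $-1$. It obeys

$$\ell'=g^2-\ell^2-(p'/p)\,\ell .$$

Differentiating once more gives

$$(pY^2\ell')'=-(\ln p)''\,pY^2\ell>0 .$$

Since $pY^2\ell'$ vanishes at $-1$, we have $\ell'>0$. For $\ell_\pm(s)=\ell(\pm s)$ this says

$$g^2/\ell_\pm-\ell_\pm>\pm p'/p .$$

Adding the two inequalities yields $\ell_+\ell_-<g^2$.

The Green function gives $\Gamma=Y(s)Y(-s)/W$, where $W=pY(s)Y(-s)(\ell_++\ell_-)$ is the constant Wronskian. Consequently

$$
p\Gamma'=\frac{\ell_+-\ell_-}{\ell_++\ell_-}\to\pm1\quad(s\to\pm1),\qquad q\equiv\tfrac12(p\Gamma')'=p\Gamma\,(g^2-\ell_+\ell_-)>0 .
$$

Thus $q$ is a probability density on $(-1,1)$. Integrating Eq. (26) by parts gives

$$\alpha_j=P_j(1)^2-\int qP_j^2\,ds .$$

Equation (27) follows because $P_j(s)^2<P_j(1)^2=j+\frac12$ for $|s|<1$.

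In Ref. [5] the rise of the spin modes was attributed to the loss of condensate atoms. That mechanism is absent at leading order in a large cloud, where $\omega_j^{\rm s}$ does not depend on $N$. Here the rise comes from thermal tilting of the director out of its easy plane, which is strongest near the edges.

*Weak coupling:* As $g\to0$ we have $S_j\to P_j$, $g^2\Gamma\to3/4$, and $q\to3p/4$. With $p_j=\int pP_j^2$ as given in Eq. (13),

$$
\alpha_j\to j+\tfrac12-\tfrac34p_j,\qquad\beta_j\to j-\tfrac32p_j .\tag{28}
$$

| Mode | $j$ | $\alpha_j$ | $\beta_j$ |
|---|---|---|---|
| Gap | 0 | – | $-1$ |
| Spin dipole | 1 | $6/5$ | $2/5$ |
| Spin breathing | 2 | $15/7$ | $9/7$ |

These values apply for $\tau\ll g^2\ll1$. All spin modes with $j\ge1$ rise, but the gap falls. Since $\beta_j<\alpha_j$, heating also reduces the splitting of every higher pair in this regime.

*Strong coupling:* For $g\to\infty$, set $\varsigma=g(1-|s|)$ near either edge. To leading order,

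$$\mathcal D+g^2p\simeq2g\,(-\partial_\varsigma\,\varsigma\,\partial_\varsigma+\varsigma),\qquad S_0\simeq\sqrt g\,e^{-\varsigma},\qquad\Gamma\simeq\tfrac12I_0(\varsigma)K_0(\varsigma).$$

The representation $I_0(\varsigma)K_0(\varsigma)=\int_0^\infty J_0(2\varsigma\sinh y)\,dy$ [17] gives

$$4\int_0^\infty\varsigma\,e^{-2\varsigma}I_0K_0\,d\varsigma=\int_0^\infty\frac{dy}{\cosh^3y}=\frac\pi4 .$$

Hence

$$
\beta_0\simeq\Big(1-\frac\pi4\Big)g>0 .\tag{29}
$$

The thermal shift of the gap therefore changes sign as $\gamma R$ increases.

## V. Conclusions

Within Bogoliubov theory, SO coupling splits every pair of spin modes by more than $\gamma^2/2$, and Eq. (8) gives the exact range of the excess. For large clouds we proved a uniform spheroidal limit. It shows that the splitting grows as $N^{1/6}$ at fixed $\gamma$, and that for $\gamma R\ge1$ the value $\gamma^2/2$ is recovered only when $\gamma\gg(c_0N)^{1/9}$.

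At first order in the thermal fluctuations of a large cloud, the density modes are unchanged and all unshifted spin modes rise. The gap can move in either direction, depending on $\gamma R$.

Equations (7), (8), and (10) hold at any atom number. The other results need a cloud much longer than the spin healing length. The sodium cloud of Ref. [5], with $R\approx4.1$ and $r\approx0.036$, is not yet in that regime: its spin-dipole frequency is $0.25$, whereas $\sqrt r\approx0.19$. A rigorous many-body error bound for Eq. (25), and the thermal line widths, are not obtained here.
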